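\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\optrev}{\text{\rm OPT-Rev}}
\newcommand{\optwel}{\text{\rm OPT-Wel}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{Algorithmic Information Disclosure in Multi-Item Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A seller chooses both what each buyer privately learns about his valuation and the mechanism by which she sells. For one item, \citet{CLW24} gave a polynomial-time approximation scheme and asked what happens with several items. Our main result is an \emph{efficient polynomial-time approximation scheme (EPTAS) for any fixed number of distinct goods}. It allows any number of buyers, any supply of each good, arbitrary values for bundles, and arbitrary correlation among a buyer's values. The output is exactly incentive compatible and uses a bounded number of signals per buyer. When the number of goods is unbounded, the problem is \emph{APX-hard}, even for one unit-demand buyer. We also compare revenue with welfare for an unbounded number of goods. If each buyer is uncertain about a single scalar, the worst-case ratio is exactly $\max_{z>0}(1-e^{-z})^2/z\approx0.4073$. For general unit-demand buyers, no positive fraction can be guaranteed.
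\end{abstract}

\section{Introduction}

A seller often decides how much her customers know. A hotel chooses which features of its rooms to show, and an auction house chooses how closely its lots may be inspected. \citet{BP07} model this power by letting the seller design a private experiment for each buyer together with the auction. \citet{CLW24} began the algorithmic study of their model. For a single item, they prove that the problem is NP-hard, that it has a polynomial-time approximation scheme (PTAS), and that the seller can earn a $1-1/e$ fraction of the optimal welfare.

Their PTAS rests on two facts. Revenue equals virtual welfare \citep{M81}, and optimal signals divide the values into intervals. Neither is available with several goods. Consider one buyer who wants one of two goods. His values are $(6,3)$, $(0,1)$ or $(0,0)$, with probabilities $\frac14,\frac14,\frac12$. Under full disclosure the seller earns at most $\frac32$, since any sale to the second type leaves rent to the first. She does better by pooling the \emph{highest} type with the \emph{lowest}. The pool has mean $(2,1)$, so prices $2$ and $1$ collect the entire surplus of $\frac74$. With many buyers, she must also coordinate such choices so that demand fits the supply. This leads to the first direction left open by \citet{CLW24}:
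\begin{equation}
\emph{Can a nearly optimal joint design for several goods be computed efficiently?}\tag{*}
\end{equation}

\subsection{Our Results and Techniques}

The answer depends on the number $m$ of \emph{distinct} goods. When $m$ is unbounded, there is no PTAS unless $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:hard}). This holds for one unit-demand buyer, whose optimal mechanism under fixed information is the solution of a small linear program.

The welfare guarantee also changes when $m$ is unbounded. If each valuation is an unknown multiple of a known vector, as in position auctions, the tight guarantee is $0.4073\ldots$ (Theorem~\ref{thm:scalar}). In general there is no constant guarantee, even with lotteries and arbitrary signals (Theorem~\ref{thm:gap}).

Our main result is a deterministic algorithm that computes a $(1-\eps)$-optimal joint design in time $f(m,\eps)\,N^{O(1)}$, where $N$ is the input length (Theorem~\ref{thm:main}). It covers combinatorial auctions with a fixed number of items, multi-unit auctions with unit-demand buyers, and markets in which some goods are rare and others plentiful. The number of signals sent to a buyer depends only on $m$ and $\eps$. With exogenous information, by contrast, no bound on the menu size secures any fixed fraction of the optimal revenue, even for two goods \citep{HN19}.

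The proof has three parts.
\begin{enumerate}
\item \emph{Few prices.} Mixing a signal with noise makes it more frequent and lowers its willingness to pay, at almost no change in revenue. We use this to move all of a buyer's prices into a bounded number of windows.
\item \emph{Few lotteries.} A tiny chance of a rare good can matter for incentives, so it cannot be rounded away (Section~\ref{sec:example}). We convert these chances into random \emph{tickets} from a finite set.
\item \emph{Few competitors.} We merge buyers with little influence into a bounded number of groups. Every pattern of competition among the groups and the remaining buyers can then be enumerated. For each pattern, the design problem reduces to a matching problem and a linear program.
\end{enumerate}

\subsection{Related Work}

The closest work is \citet{CLW24}. Their PTAS also permits a prescribed cap on the number of signals, which we do not consider. \citet{CLW25} study one unit-demand buyer with many goods. They show that two prices earn $3/5$ of the welfare and that item pricing is optimal for two goods. They too pool valuations to support a common price. \citet{BHM22} characterize the joint design for one buyer with a scalar taste for quality, and \citet{BPS26} give an additive FPTAS for that model. We know of no earlier approximation scheme for several buyers and several goods. In signaling for ad auctions \citep[e.g.,][]{DPT16} the seller observes the state, which gives a different problem.

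For one item, a threshold stopping rule can be implemented by binary signals and posted prices. The prophet inequality of \citet{PT26} therefore raises the welfare guarantee from $1-1/e$ to $0.745$. With exogenous information, the ratio of revenue to welfare is studied by \citet{KY13}.

We use several known techniques. Lemma~\ref{lem:repair} is a version of the matching argument of \citet{HKM11} and \citet{BH11}, with the price discount used by \citet{DW12}. Our benchmark is an ex ante relaxation \citep{Y11,A14}. Resampling within a pool follows \citet{HL10}. Discarding an intermediate range of sizes and rounding a basic solution are standard in approximation algorithms \citep{HM85,LST90}.

\section{Preliminaries}

There are $n$ buyers and $m$ goods. Good $r$ has supply $k_r\in\{1,\dots,n\}$. A family $\B$ of nonempty sets of goods lists the permitted \emph{bundles}, and $D=|\B|<2^m$. An allocation gives each buyer at most one bundle and respects the supplies. Buyers are \emph{unit-demand} if $\B$ consists of the singletons.

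Buyer $i$ has a valuation $v_i\in\mathbb R_+^{\B}$ drawn from a distribution $F_i$, independently of the other buyers. Each $F_i$ has finite support and is listed explicitly, with rational entries. A \emph{lottery} is a vector $x\in\mathbb R_+^{\B}$ with $\|x\|_1\le1$, and $\mathbf 1_b$ is the lottery that always gives $b$. An \emph{option} is a lottery with a price. The option $(x,p)$ gives utility $v_i\cdot x-p$, and $(0,0)$ is the \emph{null option}.

\paragraph{Signal Structures}
Nobody observes the valuations. The seller commits to a random map from $v_i$ to a finite set of signals, independently for each buyer, and only buyer $i$ sees his signal $s$. We write $w_i(s)=\E[v_i\mid s]$ for his posterior mean.

\paragraph{Mechanisms}
A mechanism maps reported signals to a random allocation and payments. When the others report truthfully, each report of buyer $i$ yields an interim option $(x_i(s),p_i(s))$. We require Bayesian incentive compatibility and interim individual rationality (BIC-IIR): given $w_i(s)$, this option is at least as good as his other interim options and the null option. We may assume that all prices are nonnegative, since otherwise we can raise all of a buyer's prices equally until the smallest is zero.

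\paragraph{Discussion of Modeling Choices}
As in \citet{CLW24}, signals are independent and carry no fee. The seller may withhold a bundle, so she can lower any interim allocation probability without affecting anyone else. Values need not be monotone in the bundle.

\paragraph{Optimal Signal Problem}
A \emph{design} consists of signal structures and a BIC-IIR mechanism. Let $\optrev$ be the supremum of expected revenue over designs. Let $\optwel$ be the expected value of the best allocation under full information.

\subsection{Illustrative Example}\label{sec:example}

Suppose there are $n$ copies of a common good and one copy of a rare good. Each buyer has additive values $(2,0)$ or $(1,n)$, with equal probability, and learns which. The seller offers the common good for $2$. She also offers it together with a raffle ticket for the rare good. The ticket wins with probability $\pi=2(1-2^{-n})/n$, and the package costs $1+n\pi\ge2$. This design extracts the full surplus. If we deleted the ticket and refunded its value, the package would cost $1$ and the first type would switch to it. Thus probabilities of order $1/n$ can sustain incentives.

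\section{APX-hardness}

\begin{theorem}[APX-hardness]\label{thm:hard}
There is a constant $c>0$ such that, for one unit-demand buyer, it is NP-hard to distinguish $\optrev=\optwel$ from $\optrev\le(1-c)\,\optwel$.
\end{theorem}

We use the following result of \citet{F98}. Consider formulas in which each clause has three distinct variables and each variable occurs in five clauses. For some $\eta>0$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates at least an $\eta$ fraction of the clauses.

Take such a formula with $C\ge80$ clauses. Create one good for each literal, one for each clause, and one \emph{spare} good. The types below have probabilities proportional to their weights, and unlisted values are zero.
\begin{itemize}
\item Each variable has a type of weight $1$, with value $1$ for its two literals.
\item Each clause has a type of weight $1$, with value $32$ for the clause's good and $4$ for the six literals of its variables.
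\item Each of the seven satisfying assignments of a clause has a \emph{helper} type of weight $3$. It has value $32$ for the clause's good and for the spare good, and $16$ for the three literals that the assignment makes false.
\end{itemize}
Measured in weights, the optimal welfare is $W=3C/5+704C<705C$.

Suppose the formula has a satisfying assignment. Reveal each variable type. Pool each clause type with its helper that agrees with the assignment, and pool all the remaining helpers together. Offer the true literals at price $1$, and the clause goods and the spare good at price $32$. A clause's pool values a true literal at most $4/4=1$. The large pool values a literal at most $16\cdot5/C\le1$. So no signal gets positive utility from any offer, every type can be sold a favorite good at its full value, and the revenue is $W$.

The next lemma, proved in Appendix~\ref{app:hard}, completes the proof of Theorem~\ref{thm:hard}.

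\begin{lemma}\label{lem:sound}
If every assignment violates at least $\eta C$ clauses, every design earns at most $W-\eta C/22$.
\end{lemma}

\section{Polynomial Time Algorithms}

\subsection{Warm-up: Revenue versus Welfare}

For a bundle $b$, let $k_b=\min_{r\in b}k_r$ and $\lambda_b=1/k_b$. Define
\[
U_b=\max\Big\{\sum_i\E[\alpha_i(v_i)v_{ib}]:0\le\alpha_i\le1,\ \sum_i\E[\alpha_i]\le k_b\Big\}
=\min_{t\ge0}\Big\{k_bt+\sum_i\E(v_{ib}-t)^+\Big\},
\]
where the equality is linear programming duality. Let $U=\sum_bU_b$. The convex function $\ex(w)=\sum_b(w_b-\lambda_b)^+$ satisfies
\begin{equation}\label{eq:ex}
w\cdot x\le\lambda\cdot x+\|x\|_\infty\ex(w)\qquad\text{for all }x\ge0.
\end{equation}

\begin{lemma}\label{lem:bench}
We have $U/(2D)\le\optrev\le\optwel\le U$. If $U=1$, then $\sum_i\E[\ex(v_i)]\le1$.
\end{lemma}
\begin{proof}
The upper bounds hold by individual rationality and because at most $k_b$ buyers receive $b$. For the lower bound, take $b$ with $U_b\ge U/D$ and optimal $\alpha$ and $t$. Tell buyer $i$ ``yes'' with probability $\alpha_i(v_i)$, and serve up to $k_b$ uniformly chosen buyers who report ``yes''. If $Y$ others do so, such a buyer is served with probability at least $k_b/(k_b+Y)$. The mean of this is at least $1/2$ by Jensen's inequality. Withhold to make it exactly $1/2$, and charge half his posterior value. That value is at least $t$ after ``yes'' and at most $t$ after ``no'', so this is a design. It earns $U_b/2$.

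If $U=1$, then for each $b$ the optimal $t$ is at most $\lambda_b$. Hence $\sum_i\E(v_{ib}-\lambda_b)^+\le U_b$.
\end{proof}

This is all that the EPTAS needs. The next two theorems, proved in Appendix~\ref{app:welfare}, describe what happens when the number of goods is unbounded. Call an instance \emph{scalar} if $v_i=\theta_ig_i$ for a fixed vector $g_i\ge0$ and a random number $\theta_i\ge0$.

\begin{theorem}[Scalar Instances]\label{thm:scalar}
Let $\kappa=\max_{z>0}(1-e^{-z})^2/z\approx0.4073$. Every scalar instance has $\optrev\ge\kappa\cdot\optwel$. The constant is tight, even for identically distributed unit-demand buyers.
\end{theorem}

\begin{theorem}[General Instances]\label{thm:gap}
For every $\eta>0$, some instance with identically distributed unit-demand buyers has $\optrev<\eta\cdot\optwel$.
\end{theorem}

\subsection{EPTAS}

\begin{theorem}[EPTAS]\label{thm:main}
There are a computable function $f$, an absolute constant $c$, and a deterministic algorithm with the following property. Given $\eps>0$ and an instance of length $N$ with $m$ goods, it outputs in time $f(m,\eps)N^c$ a design with revenue at least $(1-\eps)\,\optrev$. The design has at most $f(m,\eps)$ signals for each buyer.
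\end{theorem}

Scale the values so that $U=1$; the case $U=0$ is trivial. From now on $O(\cdot)$ hides factors that depend only on $m$, and a \emph{constant} is a quantity bounded by a computable function of $m$ and $\eps$. We assume that $1/\eps$ is an integer and is sufficiently large in terms of $m$. By Lemma~\ref{lem:bench}, it suffices to earn $\optrev-O(\eps)$.

\subsubsection{Discretization}

Choose $T\in\{\eps^{-4},\eps^{-6},\dots,\eps^{-2m-4}\}$ so that no supply lies in $(T,T/\eps^2]$. Bundle $b$ is \emph{scarce} if $k_b\le T$, and \emph{abundant} otherwise. An allocation contains at most $mT$ scarce bundles, counted with multiplicity. We write $x^{\rm sc}$ for the part of a lottery $x$ on scarce bundles.

Let $\tau_1=\eps^7/T^3$ and $\tau_{j+1}=\tau_j^{2D+12}$. The algorithm tries every $\tau\in\{\tau_1,\dots,\tau_{1/\eps}\}$ and sets
\[
\delta=T\tau,\qquad\gamma=\tau^2,\qquad\zeta=\gamma^{D+6},\qquad L=\gamma^{-4}.
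\]
Note that $\zeta=\tau_{j+1}$ when $\tau=\tau_j$.

\begin{definition}[Proposals]
A \emph{proposal} for a buyer consists of a finite menu of options with nonnegative prices and a signal structure. Each signal either \emph{requests} an option from the menu or is \emph{idle}. The regret of a requesting signal is its best utility from the menu or the null option, minus its utility from its request. Idle signals have regret zero. The \emph{revenue} of the proposal is the expected price requested, its \emph{regret} is the expected regret, and its \emph{score} is
\[
\text{revenue}-\text{regret}/\eps.
\]
A \emph{mixture} is a finite distribution over proposals. Quantities attached to it are expectations.
\end{definition}

Merging signals with the same request does not increase regret, so one signal per option and one idle signal suffice. A proposal is \emph{light} if its revenue is at most $2D\zeta/\eps$. An option is \emph{major} if its price exceeds $\eps\tau$, and \emph{minor} otherwise.

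\begin{definition}[Standard Options]
An option $(x,p)$ is \emph{standard} if
\begin{enumerate}
\item $p=\eps\tau(1+\gamma)^j$ for an integer $j$, and $\gamma^{3/\eps}/n\le p\le\gamma^{-3/\eps}$;
\item $\lambda\cdot x\le p/\eps$;
\item each $x_b$ is a multiple of $\gamma$ if the option is major, and of $\gamma\min(1,p/\lambda_b)$ if it is minor.
\end{enumerate}
A menu or proposal is \emph{standard} if it has at most $C_0=\gamma^{-2D-2}$ options, all standard.
\end{definition}

At most $(2/(\eps\gamma))^D\le\gamma^{-2D}$ standard options have any given price. The number of standard options is therefore a constant times $\log(2n)$. Since $(\log 2n)^{C_0}/n$ is bounded by a constant, the number of standard menus is at most a constant times $n$.

\begin{definition}[Tickets]
A \emph{ticket} is a lottery on scarce bundles whose entries are multiples of $\gamma$. A request for a standard major option $(x,p)$ produces the ticket $x^{\rm sc}$. A request for a standard minor option produces the ticket $\delta\mathbf 1_b$ with probability $x_b/\delta$ for each scarce $b$, and the zero ticket otherwise. An idle signal produces the zero ticket.
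\end{definition}

This is well defined because $\delta$ is a multiple of $\gamma$ and $\|x^{\rm sc}\|_1\le T\lambda\cdot x\le Tp/\eps$, which is at most $\delta$ for a minor option. For every standard request, the expected ticket is $x^{\rm sc}$ and
\begin{equation}\label{eq:activity}
\Pr[\text{the ticket is nonzero}]\le p/(\eps\tau).
\end{equation}
There are $K\le(2/\gamma)^D$ tickets.

Suppose that some agents $g$ hold independent random tickets $a_g$. Their distributions are \emph{feasible with margin $\eta$} if the tickets can be coupled with a random allocation of scarce bundles to the agents so that
\[
\Pr[g\text{ receives }b\mid a_g]\ge a_{gb}+\eta\qquad\text{whenever }a_{gb}>0.
\]
Conditioning on all the tickets turns the coupling into an allocation rule. \emph{Feasible} means feasible with margin zero.

The \emph{load} of a standard proposal is the vector listing the probability of each nonzero ticket and, for each abundant $b$, the expectation of $\lambda_bx_b$ over requests.

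\begin{definition}[Blueprints]
A \emph{blueprint} is a list of at most $L$ \emph{slots}, each marked \emph{single} or \emph{shared}. Slot $g$ has a ticket distribution $\nu_g$ and a budget $\theta_{gb}\ge0$ for each abundant $b$. All probabilities and budgets are multiples of $\zeta$, and:
\begin{enumerate}
\item the distributions $\nu_g$ are feasible;
\item $\nu_g(0)\ge1-\eps$ for every shared slot;
\item $\sum_g\sum_{b\ni r}k_b\theta_{gb}\le(1+\eps)k_r$ for every good $r$.
\end{enumerate}
An assignment of some buyers to slots, each with a standard proposal or a mixture of them, \emph{fits} if each single slot has at most one buyer and the total load in each slot $g$ is coordinatewise at most $((\nu_g(a))_{a\ne0},\theta_g)$.
\end{definition}

Budgets are at most $2$, so the number of blueprints is a constant. A linear program of constant size tests feasibility and finds an allocation rule.

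\subsubsection{The Algorithm}

We first show that any fitting collection of proposals can be turned into a design.

\begin{lemma}\label{lem:repair}
Given a proposal, we can compute in polynomial time new prices and a new signal structure with the following properties. There is at most one signal for each option, including the null option, and this option is a best choice for the signal. No option of the menu is chosen more often than it was requested. The revenue is at least $1-\eps$ times the score.
\end{lemma}
\begin{proof}
Let signal $s$ have probability $f_s$, and let option $o=(x_o,p_o)$ be requested with probability $q_o$. Solve
\[
\max_{z\ge0}\ \sum_{s,o}z_{so}\big(w(s)\cdot x_o-(1-\eps)p_o\big)\quad\text{subject to}\quad\sum_oz_{so}\le f_s,\quad\sum_sz_{so}\le q_o,
\]
where $s$ ranges over all signals, idle or not. Let $\pi_o\ge0$ be the optimal dual variable for $o$, and price $o$ at $(1-\eps)p_o+\pi_o$. Split each signal $s$ into pieces of probability $z_{so}$ that choose $o$, and a remainder that chooses the null option. By complementary slackness these are best choices. They remain so when we merge pieces with the same choice.

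Let $q'_o=\sum_sz_{so}$. The price of $o$ has fallen by $d_o=\eps p_o-\pi_o$; put $d_o=0$ for the null option. Suppose that $s$ requested $o$ with regret $r_s$, and that one of its pieces now chooses $o'$. Then $d_{o'}\ge d_o-r_s$, so $d_{o'}^+\ge d_o^+-r_s$. Summing over pieces shows that $\sum_o(q_o-q'_o)d_o^+$ is at most the regret. Whenever $q'_o<q_o$ we have $\pi_o=0$ and $d_o=\eps p_o$. Hence $\sum_oq'_op_o$ is at least the score.
\end{proof}

\begin{lemma}\label{lem:implement}
Given standard proposals of total score $S\ge0$ that fit a blueprint, we can compute a design with revenue at least $(1-5\eps)S$ and at most $C_0+1$ signals per buyer. The time is a constant times a fixed polynomial in the length of the input.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:repair} to each proposal. Each option produces tickets as it did before its price changed, so the loads do not increase. It suffices to deliver exactly $(1-4\eps)x$ to a buyer who chooses $(x,p)$ and to charge him $(1-4\eps)p$. Unassigned buyers receive and pay nothing.

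\emph{Scarce bundles.} Each buyer's choice produces a ticket. If a slot holds exactly one nonzero ticket, it submits that ticket. Otherwise it submits a dummy, drawn so that its submission has distribution $\nu_g$ overall. This is possible because the proposals fit. Run the blueprint's rule, withholding so that submitting $a$ yields exactly $(1-\eps)a$. Give each bundle to the owner of the submitted ticket, if there is one. A nonzero ticket is submitted with probability at least $1-\eps$. So a buyer who chooses $x$ receives each scarce $b$ with probability at least $(1-\eps)^2x_b$. His total winning probability is at most $\sigma=(1-\eps)\|x^{\rm sc}\|_1\le1-\eps$.

\emph{Abundant bundles.} Using independent coins, the mechanism lets this buyer \emph{name} at most one abundant bundle, naming $b$ with probability $(1-3\eps)x_b/(1-\sigma)$. This is possible because the abundant entries of $x$ sum to at most $1-\sigma$. Let $n_b$ be the expected number of buyers who name $b$. If at most $n_b+\eps k_b/D$ do so, give $b$ to each of them who won no scarce bundle.

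Consider a good $r$ that lies in an abundant bundle, so $k_r>T/\eps^2$. Write $1/(1-\sigma)=1+\sigma/(1-\sigma)$. Feasibility of the blueprint gives $\sum_i\E[\sigma_i]\le mT$, so
\[
\sum_{b\ni r}n_b\le(1-3\eps)(1+\eps)k_r+\sum_i\E[\sigma_i]\le(1-2\eps)k_r+mT.
\]
The two stages therefore use at most $(1-\eps)k_r+2mT\le k_r$ copies of $r$. Also $n_b\le k_b$. Given that a buyer names $b$, Chebyshev's inequality bounds the probability that too many do so by $4D^2/(\eps^2k_b)\le\eps^2$. He thus receives $b$ with probability at least
\[
\frac{(1-3\eps)x_b}{1-\sigma}\,(1-\sigma-\eps^2)\ge(1-4\eps)x_b.
\]

It remains to withhold the excess, for which we need the exact probabilities. Fix a buyer, his ticket and a bundle $b$, and run a dynamic program over the other buyers. Its state records how many have named $b$ and, for each slot, whether it holds no nonzero ticket, exactly one (and which), or several. There are at most $(n+1)(K+1)^L$ states.
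\end{proof}

For a fixed buyer $i$ and standard menu $M$, proposals are described by linear constraints. Let $z_{vo}\ge0$ be the probability that $v_i=v$ and $o$ is requested. Require $\sum_oz_{vo}\le\Pr[v_i=v]$, and introduce regret variables with
\[
r_o\ge\sum_vz_{vo}\big[(v\cdot x_{o'}-p_{o'})-(v\cdot x_o-p_o)\big]\qquad\text{for all }o'\in M\cup\{(0,0)\}.
\]
Revenue, score and load are linear in these variables.

\paragraph{Algorithm 1}
For each $\tau$ and each blueprint, do the following.
\begin{enumerate}
\item For each buyer and single slot, find a fitting standard proposal of largest score, using one linear program per menu. Find a maximum-weight matching of buyers to single slots.
\item Separately, give every buyer a distribution over pairs consisting of a shared slot and a light standard proposal, allowing him to stay unassigned. Maximize the total expected score, subject to the expected loads fitting the shared slots.
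\item Keep the proposals found in Step 2, optimize over their weights alone, and take a basic optimal solution. Remove from it every buyer who still randomizes or who was matched in Step 1. Combine the rest with the matching.
\end{enumerate}
Apply Lemma~\ref{lem:implement} to the combination with the largest total score.

\medskip
Step 2 is a linear program. Take one copy of the variables above for each triple of a buyer, a slot and a menu. Give the triple a variable weight, and multiply $\Pr[v_i=v]$ and the revenue bound $2D\zeta/\eps$ by that weight. Each buyer's weights sum to at most one. The algorithm thus runs in the time claimed in Theorem~\ref{thm:main}.

\subsubsection{Proof of Revenue Loss}

\begin{lemma}\label{lem:structure}
For some $\tau$ and some blueprint, there is a fitting assignment of total score at least $\optrev-O(\eps)$ in which each buyer in a single slot has a standard proposal and each buyer in a shared slot has a mixture of light standard proposals.
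\end{lemma}
\begin{proof}
Fix a design with revenue at least $\optrev-\eps$, which we call the \emph{original} design. Let $R_i$ be its revenue from buyer $i$, and define his \emph{size} as
\[
u_i=1/n+\E\big[w_i\cdot x_i+\lambda\cdot x_i+\ex(v_i)\big].
\]
Then $R_i\le u_i$, and $\sum_iu_i\le D+3$ by Lemma~\ref{lem:bench}. By convexity, $\E[\ex(w_i)]\le u_i$ under every signal structure.

The intervals $(\zeta,\tau]$ for different $\tau$ are disjoint. Choose $\tau$ so that the buyers with $u_i\in(\zeta,\tau]$ have total size $O(\eps)$, and leave these buyers unassigned. Call the others \emph{large} if $u_i>\tau$ and \emph{small} if $u_i\le\zeta$. Steps 1 and 2 concern one large or small buyer, and we omit his index.

\paragraph{Step 1: Compressing the prices.}
Call $u$ and the numbers $\lambda_b$ \emph{anchors}, and let $I_j$ be the union of the intervals $[a\gamma^j,a\gamma^{-j}]$ over anchors $a$. Choose $j\in\{2,4,\dots,2/\eps\}$ so that prices in $I_{j+2}\setminus I_j$ contribute at most $\eps u$ to $R$. Make a signal idle if its option $(x,p)$ has such a price, or $p<\eps u$, or $\lambda\cdot x>p/\eps$. This loses at most $3\eps u$. A remaining signal with $p\in I_j$ is \emph{kept}, together with its option.

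Every other remaining signal has its price in a \emph{gap}, that is, a component $(P,Q)$ of $(0,\infty)\setminus I_{j+2}$, where $Q$ may be infinite. Each anchor is at most $\gamma^4P$ or at least $Q/\gamma^4$. Since $p\ge\eps u$, we have $u\le\gamma^4P$. We will charge all signals in this gap the price $\gamma P$. The set $I_j$ misses $(\gamma^2P,Q/\gamma^2)$, and for a higher gap $(P',Q')$ there is an anchor between $Q$ and $\gamma P'$. Hence
\begin{equation}\label{eq:gap}
\text{every kept or new price that exceeds $\gamma P$ is at least }Q/\gamma^2.
\end{equation}

Write $x=x^{\lo}+x^{\hi}$, where $x^{\lo}$ is the part on bundles with $\lambda_b\le\gamma^4P$. Since $\lambda\cdot x\le p/\eps$, we have $\|x^{\hi}\|_1\le\gamma^4/\eps\le\gamma^3$. For a large buyer $x^{\hi}=0$, because $Q/\gamma^4>1$. Set $x^{\hi}=0$ for the signals that were kept or made idle above.

Let $p'=p-w\cdot x^{\hi}$. If $p'<\gamma P$, make the signal idle, which loses at most $\gamma p+w\cdot x^{\hi}$. Otherwise call it \emph{moved}, let it request the \emph{new option} $(x^{\lo},\gamma P)$, and set $c=p'/(\gamma P)\ge1$. Put $c=1$ for all other signals. Since new prices are at least $u/\gamma^3$, the number $\beta=\E[c-1]$ is at most $\gamma^3$.

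Now add noise. With probability $1/(1+\beta)$, use the original signal structure. Otherwise send a signal independently of the valuation, with probability proportional to its original probability times $c-1$. Each signal's probability is multiplied by $c/(1+\beta)$, and its posterior mean becomes
\[
w'=w/c+(1-1/c)\E[v].
\]
The menu consists of the kept and new options. Finally, let each requesting signal switch to its favorite among its request and the new options that cost at least as much. Call the result the \emph{main proposal}. Switching does not lower payments, so its revenue is at least
\begin{equation}\label{eq:mainrev}
R-5\eps u-\E[w\cdot x^{\hi}].
\end{equation}

We next bound its regret. Before switching, a moved signal has utility at least $(w\cdot x^{\lo}-p')/c=(w\cdot x-p)/c\ge0$. Let $(\hat x,\hat p)$ be an original option or the null option. Averaging the original incentive constraints gives $\E[v]\cdot\hat x-\hat p\le u$, so
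\[
w'\cdot\hat x-\hat p\le(w\cdot x-p)/c+u.
\]
Thus a moved signal gains at most $\gamma^3$ times its price from $(\hat x,\hat p)$, and a kept signal gains nothing. Now consider a new option that is cheaper than the signal's request before switching. Its utility exceeds that of the original option from which it came by at most the price of that original option. By \eqref{eq:gap}, this is at most $\gamma^2$ times the signal's price. Switching removes all regret toward the other new options. The regret of the main proposal is therefore at most $\gamma$ times its revenue.

A new option $(x,p)$ satisfies $\lambda\cdot x\le\gamma^3p$. A signal that requests it has nonnegative utility, so \eqref{eq:ex} gives $p\le\gamma^3p+\ex(w')$. Consequently
\begin{equation}\label{eq:new}
\text{new options earn at most $2u$ and contribute at most $2\gamma^3u$ to }\E[\lambda\cdot x].
\end{equation}
Each kept signal requests its original option with at most its original probability. In particular, the main proposal earns at most $3u$.

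\paragraph{Step 2: Selling the removed parts.}
For each bundle $b$, define an \emph{auxiliary proposal} with a single option. Draw the original signal, and send a requesting signal with probability $x^{\hi}_b/\gamma^3$ and an idle signal otherwise. Let $\bar w$ be the posterior value of $b$ after the requesting signal. The option is
\[
\frac{D\gamma^3}{\eps}\,\big(\mathbf 1_b,\ \min(\bar w,\lambda_b)\big).
\]
If $\E[x_b^{\hi}]=0$ or $\bar w<\eps\lambda_b$, use the empty menu instead. This proposal has no regret and earns at most $Du/\eps$. Its option is minor, has a price in $I_3$, and satisfies $\lambda\cdot x\le p/\eps$.

Mix the main proposal, with weight $1-\eps$, and the auxiliary proposals, with weight $\eps/D$ each. After weighting, the proposal for $b$ requests an expected amount at most $\E[x^{\hi}_b]$ of $b$. If its menu is nonempty, it earns
\[
\E[x^{\hi}_b]\min(\bar w,\lambda_b)\ge\E[w_bx^{\hi}_b]-\gamma^3u.
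\]
The bundles with empty menus contribute at most $\eps u$ to $\E[w\cdot x^{\hi}]$. By \eqref{eq:mainrev}, the mixture earns between $R-O(\eps u)$ and $4u$. For a large buyer all auxiliary menus are empty. His mixture is then a single proposal, which is idle with probability at least $\eps$.

\paragraph{Step 3: Rounding.}
For each scarce $b$, let $y_b$ be the total expected amount of $b$ in minor requests. Multiply the $b$-entries of all minor options by a common factor so that this total becomes $(y_b-3\eps^2)^+$. Round prices up to the standard grid, which keeps minor options minor. Round each entry of a minor option down to its standard grid. In a major option, replace $x_b$ by $(x_b-2\gamma)^+$ and round down to a multiple of $\gamma$.

Before rounding, a buyer's prices lay in $I_{2/\eps+1}$, and his anchors lie in $[1/n,D+3]$. So the rounded prices are in the standard range, and each proposal uses at most $O(\log(1/\gamma)/(\eps\gamma))\le\gamma^{-2}$ of them. All proposals are now standard, and those of small buyers are light.

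Rounding makes every option worse, so a signal's regret rises by at most its own loss of utility. If its posterior mean is $w$ and its lottery falls by $\Delta$, then by \eqref{eq:ex} this loss is at most
\[
\gamma p+\lambda\cdot\Delta+(\delta+3\gamma)\ex(w).
\]
The common factors contribute at most $3D\eps^2$ to the total expectation of $\lambda\cdot\Delta$. Rounding contributes at most $D\gamma p$ for a minor option and at most $3D\gamma\le3D\tau p/\eps$ for a major one. The total revenue is $O(1)$, so the total regret is $O(\eps^2)$. The total score is therefore at least $\optrev-O(\eps)$.

\paragraph{Step 4: The buyers' ticket distributions are feasible with margin $\gamma$.}
Independently for each buyer, draw a proposal from his mixture, then a signal, then a ticket. \emph{Mark} the buyer if he requests a kept major option, and in that case let $\tilde s_i$ be his signal. For an unmarked buyer, including an unassigned one, draw $\tilde s_i$ afresh so that overall $\tilde s_i$ has its original distribution. This is possible by the last paragraph of Step 1.

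Run the original mechanism on $\tilde s$. Let marked buyers keep the scarce bundles they win. They receive the scarce parts of their unrounded lotteries, so their tickets are served with margin $2\gamma$. Let $Y_b\le mT$ be the number of copies of a scarce bundle $b$ won by unmarked buyers. We use these copies to serve minor requests.

A new option with a scarce entry costs at least $1/(T\gamma^3)$, so it is major. Minor requests for $b$ thus come from kept minor options and auxiliary proposals. In the original design, the amounts of $b$ in kept minor options, in the parts $x^{\hi}$, and in kept major options belong to disjoint sets of signals. Hence $y_b\le\E[Y_b]\le mT$.

Assume $y_b>3\eps^2$, since otherwise no minor request produces a ticket for $b$. Let $H=\lfloor(y_b-\eps^2)/\delta\rfloor\ge mT$. If at most $H$ minor requests produce the ticket $\delta\mathbf 1_b$, give them distinct numbers in $\{1,\dots,H\}$ and award the $Y_b$ copies to a uniformly random set of $Y_b$ numbers.

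Condition on buyer $i$ holding such a ticket. He is small, because all prices of a large buyer exceed $\eps\tau$. The conditioning affects $Y_b$ only by making him unmarked, and he is marked with probability at most $\zeta/(\eps\tau)$. The number of other such tickets is a sum of independent indicators with mean at most $(y_b-3\eps^2)/\delta\le H-\eps^2/\delta$. By Chebyshev's inequality it reaches $H$ with probability at most $mT\delta/\eps^4$. Since $\tau\le\eps^7/T^3$, buyer $i$ receives $b$ with probability at least
\[
\frac1H\Big(y_b-\frac{mT\zeta}{\eps\tau}-\frac{m^2T^2\delta}{\eps^4}\Big)
\ge\delta\,\frac{y_b-\eps^2/2}{y_b-\eps^2}
\ge\delta+\frac{\tau\eps^2}{2m}\ge\delta+2\gamma.
\]

It remains to serve requests for new options with a scarce entry. By \eqref{eq:new}, their total probability is $O(T\gamma^3)\le\gamma$. If any such request occurs, cancel the allocation above. If exactly one occurs, give that buyer the scarce part of his unrounded lottery. By independence, each buyer loses at most $\gamma$ in conditional probability through such requests by others. A margin of $\gamma$ remains for every kind of ticket.

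\paragraph{Step 5: Forming the blueprint.}
Give each of the $O(1/\tau)$ large buyers a single slot. By \eqref{eq:activity}, buyer $i$ has a nonzero ticket with probability $\alpha_i=O(u_i/(\eps\tau))$. Thus $\sum_i\alpha_i\le1/(4\gamma)$, and $\alpha_i\le\gamma^3/2$ for small buyers. Greedily divide the small buyers into groups with $\sum\alpha_i\le\gamma^3$, all but one of which have $\sum\alpha_i\ge\gamma^3/2$. Give each group a shared slot. There are at most $L$ slots in all.

Let a slot hold a member's ticket if exactly one member has a nonzero ticket, and the zero ticket otherwise. In the first case, give the slot what that member receives in Step 4. Conditioning on the other members having zero tickets lowers any probability by at most $\gamma^3$. So the slots' ticket distributions are feasible with margin $\gamma-\gamma^3$.

For each slot and nonzero ticket, raise its probability to the sum of the members' probabilities for that ticket, and then round up to a multiple of $\zeta$. Take the added mass from the zero ticket, which has probability at least $\eps$. Over all slots, the added mass is at most $\gamma^3\sum_i\alpha_i+LK\zeta\le\gamma/2$. Under the same allocation rule, each conditional probability therefore changes by at most $\gamma/2$. The resulting distributions $\nu_g$ are feasible, and $\nu_g(0)\ge1-\eps$ for shared slots.

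Finally, let $\theta_{gb}$ be the slot's load for the abundant bundle $b$, rounded up to a multiple of $\zeta$. Kept options and auxiliary proposals together request no more of any bundle than the original design allocates. By \eqref{eq:new}, for every good $r$,
\[
\sum_g\sum_{b\ni r}k_b\theta_{gb}\le\big(1+O(\gamma^3)+DL\zeta\big)k_r\le(1+\eps)k_r.
\]
We have constructed a blueprint that the assignment fits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the iteration of Algorithm 1 with the $\tau$ and the blueprint of Lemma~\ref{lem:structure}. The values of its first two steps sum to at least $\optrev-O(\eps)$. The linear program of its third step has one equation per buyer, counting ``unassigned'' as a choice, and at most $L(K+D)$ other constraints. In a basic solution, at most $L(K+D)$ buyers therefore randomize. At most $L$ buyers are matched. Removing these buyers loses a score of at most $L(K+D+1)\cdot2D\zeta/\eps\le\eps$, because their proposals are light. The remaining proposals and the matching fit the blueprint. By Lemma~\ref{lem:implement}, the output earns $\optrev-O(\eps)$ and has at most $C_0+1$ signals per buyer.
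\end{proof}

\section{Conclusions and Discussions}

Joint design can be approximated arbitrarily well for any fixed number of distinct goods, whatever the supplies and the number of buyers. Unless $\mathrm P=\mathrm{NP}$, it cannot when the number of goods is unbounded. Our function $f$ is very large, and we have not tried to optimize it. We leave open whether the optimal revenue has a constant-factor approximation algorithm for many unit-demand buyers and many goods. By Theorem~\ref{thm:gap}, its analysis would need a benchmark other than welfare. Interdependent valuations also remain open.

\appendix
\section{Missing Proof for APX-hardness}\label{app:hard}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Fix a design with revenue $W-\Lambda$. By individual rationality, it loses at most $\Lambda$ of the optimal welfare. Call a variable \emph{cheap} if some option of price at most $2$ puts probability at least $3/4$ on its literals. Let $h$ be the number of variables that are not cheap.

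We first show that $\Lambda\ge h/4$. Take a variable $z$ that is not cheap, and a signal containing weight $\omega$ of its type. If the signal's lottery puts less than $3/4$ on the literals of $z$, that type loses welfare at least $\omega/4$. Otherwise the price exceeds $2$. Variable types have values at most $1$, so the clause and helper types in the signal receive total value at least the signal's weight. Each of them receives at most $\frac34\cdot16+\frac14\cdot32=20$ out of a possible $32$. Together they thus lose at least $3\omega/5$. A signal falls in this second case for at most one variable, so no loss is counted twice. Summing gives $\Lambda\ge h/4$.

For each cheap variable, fix an option that makes it cheap, and set to true one of its literals on which this option puts probability at least $3/8$. Set the other variables arbitrarily. Call a clause \emph{bad} if it is violated and its three variables are cheap. At least $\eta C-5h$ clauses are bad. For a bad clause $j$, let $(x^j,p^j)$ be the average of its three fixed options, so $p^j\le2$. Define
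\[
\psi_v(j)=\begin{cases}v_j-\frac12(v\cdot x^j-p^j)&\text{if $j$ is the good of a bad clause},\\ v_j&\text{for every other good }j.\end{cases}
\]
A signal with option $(x,p)$ could instead take $(x^j,p^j)$ with probability $x_j/2$ for each bad $j$, and the null option otherwise. Since it does not gain by doing so, $p\le\sum_jx_j\psi_w(j)$. As $\psi_v$ is affine in $v$, the revenue is at most the weighted sum over types of $\max(0,\max_j\psi_v(j))$.

Fix a bad clause $j$. Its clause type has $v\cdot x^j\ge3$, so $\psi_v(j)\le32-\frac12$. Each of its helpers disagrees with our assignment on some variable, so $v\cdot x^j\ge16\cdot\frac38\cdot\frac13=2$ and $\psi_v(j)\le32$. Every other type has $v_j=0$, so $\psi_v(j)\le1$. Thus no type contributes more than its highest value, and the type of each bad clause contributes at least $\frac12$ less. Hence $\Lambda\ge(\eta C-5h)/2$. Adding $10\Lambda\ge5h/2$ gives $11\Lambda\ge\eta C/2$.
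\end{proof}

\section{Missing Proofs for Revenue versus Welfare}\label{app:welfare}

Notation in this appendix is local. Both upper bounds come from markets with widely separated price levels. In such a market, a buyer at one level regards the options at lower levels as free.

Fix vectors $a_1,\dots,a_H\in\mathbb R_+^H$. A \emph{schedule} is a finite list of offers. Offer $k$ has a level $s_k\in\{1,\dots,H\}$, a lottery $x_k$ on goods $1,\dots,s_k$, and weights $y_{kt}\ge0$ for $t\ge s_k$. We require $\sum_ky_{kt}\le1$ for every $t$. The \emph{gain} of offer $k$ is
\[
\min_{x'}\ \sum_{t\ge s_k}y_{kt}\,a_t\cdot(x_k-x'),
\]
where $x'$ ranges over zero and the lotteries offered at lower levels. Let $\Val$ be the supremum of the total gain over schedules.

\begin{lemma}\label{lem:scales}
For every $\eta>0$, there is an instance with $n$ identically distributed unit-demand buyers, whose valuations are multiples of the $a_t$, such that $\optwel\ge n(\sum_ta_{tt}-\eta)$ and $\optrev\le n(\Val+\eta)$.
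\end{lemma}
\begin{proof}
By scaling, assume that all entries are at most $1$. Let $Z$ be a large integer, $R=Z^Z$, and $n$ a large multiple of $R^H$. Good $j$ has supply $nR^{-j}$. A buyer has type $t$, with valuation $R^ta_t$, with probability $R^{-t}$. Otherwise his valuation is zero. Giving good $t$ to type $t$ proves the welfare bound, by the law of large numbers.

Any design earns at most $nH$. For some $\theta\in\{1,\dots,Z-1\}$, prices in $\bigcup_{s\in\mathbb Z}(Z^{\theta-1}R^s,Z^\theta R^s]$ therefore earn at most $nH/(Z-1)$. Ignore these signals and those of price zero. Also ignore signals with $\sum_jR^jx_j>Zp$, which earn at most $nH/Z$ by the supply constraints.

Give a remaining signal level $s$ if $p\in(Z^\theta R^{s-1},Z^{\theta-1}R^s]$. Then $\sum_{j>s}x_j\le Zp/R^{s+1}\le1/Z$. By individual rationality, no level exceeds $H$, and levels $s\le0$ earn at most $nH/Z$. Ignore the latter too.

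Fix a buyer. Let his signal $k$ have level $s$, probability $f_k$ and option $(x_k,p_k)$. Let $y_{kt}$ be its probability given type $t$, and let $\hat x_k$ be the restriction of $x_k$ to goods $1,\dots,s$. Let $l$ be a signal of lower level or the null option. Then $p_l\le p_k/Z$, so the incentive constraint gives
\[
\Big(1-\frac1Z\Big)f_kp_k\le\sum_ty_{kt}\,a_t\cdot(x_k-x_l)
\le\sum_{t\ge s}y_{kt}\,a_t\cdot(\hat x_k-\hat x_l)+\frac1Z\sum_{t\ge s}y_{kt}+\sum_{t<s}y_{kt}.
\]
The last sum is at most $R^{s-1}f_k\le f_kp_k/Z$. Minimizing over $l$ and summing over $k$ yields $(1-2/Z)\sum_kf_kp_k\le\Val+H/Z$. The revenue bound follows for large $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
\emph{Lower bound.} Fix an efficient allocation rule. Let $q_i(\theta)$ be the expected $g_i$-value, or \emph{quality}, of buyer $i$'s bundle when $\theta_i=\theta$. It is nondecreasing, as one sees by adding the optimality conditions at two values of $\theta_i$. Fix $z>0$ and $\varphi\in[0,1)$. Round each positive $q_i(\theta)$ down to a number $\ell_i(\theta)$ of the form $e^{z(j+\varphi)}$ with $j\in\mathbb Z$, and leave zero unchanged. Reveal only $\ell_i(\theta_i)$.

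For one buyer, let $\ell_1<\ell_2<\cdots$ be the positive signals, let $\ell_0=0$, and let $w_j$ be the posterior mean of $\theta_i$ after $\ell_j$. These means increase with $j$. The mechanism resamples every scalar from its reported posterior, runs the efficient rule, and withholds so that the report $\ell_j$ yields expected quality exactly $\ell_j$. It charges
\[
\sum_{h=1}^j(\ell_h-\ell_{h-1})w_h\ \ge\ (1-e^{-z})\ell_jw_j.
\]
Reporting $\ell_{j'}$ after $\ell_j$ gives utility $\sum_{h=1}^{j'}(\ell_h-\ell_{h-1})(w_j-w_h)$, which is largest, and nonnegative, at $j'=j$. So this is a design, and it earns at least $(1-e^{-z})\sum_i\E[\theta_i\ell_i(\theta_i)]$. For uniform $\varphi$, the mean of $\ell_i(\theta)$ is $q_i(\theta)(1-e^{-z})/z$. Some $z$ and $\varphi$ therefore give revenue at least $\kappa\cdot\optwel$.

\emph{Tightness.} Apply Lemma~\ref{lem:scales} with $a_{tj}=e^{(j-t)h}$ for a small $h>0$. The instance is scalar, and $\sum_ta_{tt}=H$. Given a schedule, let $S_s\le e^{sh}$ be the largest quality $\sum_jx_je^{jh}$ offered at a level at most $s$, or zero if there is none. The total gain is at most
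\[
\sum_te^{-th}\max_{s\le t}(S_s-S_{s-1}).
\]
Let $J_1<\dots<J_r$ be the positive values taken by the inner maximum. Put $z_k=\ln(J_1+\dots+J_k)$, with $z_0=-\infty$ and $z_{r+1}=\infty$. Let $\phi$ equal $J_k$ on $[z_k,z_{k+1})$ and zero below $z_1$. If the inner maximum at $t$ is $J_k$, then $e^{z_k}\le S_t\le e^{th}$, so $J_k\le\phi(th)$. As $\phi$ is nondecreasing, the total gain is at most
\[
\frac{e^h}h\int_h^{(H+1)h}e^{-z}\phi(z)\,dz.
\]
Let $c_k=1-e^{-(z_{k+1}-z_k)}$. The integral of $e^{-z}\phi(z)$ over $[z_k,z_{k+1})$ equals $c_{k-1}c_k\le(c_{k-1}^2+c_k^2)/2$, and $c_k^2\le\min(1,\kappa(z_{k+1}-z_k))$. Sum over the intervals that meet the range of integration. All but three of the $c_k$ that appear belong to intervals inside this range, so the integral is at most $\kappa Hh+3$. Hence $\Val/H\le e^h(\kappa+3/(Hh))$. Let $H\to\infty$ and then $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
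Fix an integer $K$, and let $V=(K+1)^K$, $B=K^2V$ and $H=B^K$. Identify $1,\dots,H$ with the strings of length $K$ over $B$ letters, in lexicographic order. Write $\langle s,t\rangle$ for the length of the longest common prefix. For $j\le s\le t$ we have $\langle j,t\rangle=\min(\langle j,s\rangle,\langle s,t\rangle)$. Let $a_{tj}=\langle t,j\rangle/K$, so that $\sum_ta_{tt}=H$. By Lemma~\ref{lem:scales}, it suffices to show that $\Val\le3H/K$.

For an offer $k$, define
\[
\phi_k(d)=\frac1K\sum_jx_{kj}\min(\langle j,s_k\rangle,d),\qquad d=0,\dots,K.
\]
This function is $1/K$-Lipschitz, $\phi_k(0)=0$, and $a_t\cdot x_k=\phi_k(\langle s_k,t\rangle)$ for $t\ge s_k$. Call $(\lfloor K\phi_k(d)\rfloor)_{d=1}^K$ the \emph{shape} of the offer. There are at most $V$ shapes.

Call $t$ \emph{exceptional} if the following holds for some shape and some $d\in\{0,\dots,K-1\}$: among the levels that share $t$'s first $d$ letters and carry an offer of that shape, the lowest also shares $t$'s next letter. For each shape and $d$, this holds for at most a $1/B$ fraction of the strings. So at most $KVH/B=H/K$ strings are exceptional.

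Consider an offer $k$. Among the offers of the same shape at lower levels, choose $l$ to maximize $c=\langle s_l,s_k\rangle$. If there is none, put $c=-1$ and $x_l=0$. Take $t\ge s_k$ and let $d=\langle s_k,t\rangle$. If $d\ge c+2$, then $t$ is exceptional, as witnessed by this shape and the prefix length $c+1$. If $d\le c+1$ and $c\ge0$, then
\[
a_t\cdot(x_k-x_l)=\phi_k(d)-\phi_l(\min(c,d))\le2/K.
\]
If $d\le c+1$ and $c=-1$, then $a_t\cdot x_k=0$. Bound each gain by choosing $x'=x_l$. Since $\sum_ky_{kt}\le1$, an exceptional $t$ contributes at most $1$ in total, and any other $t$ at most $2/K$. Thus $\Val\le3H/K$.
\end{proof}

\end{document}
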